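# Logistic source versus hotspots: concentration of all stable steady states in a singular chemotaxis urban crime model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the urban crime model of Short *et al.* with logistic source,
$$u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+ru-\mu u^2+h_1,\qquad v_t=D\Delta v-v+uv+h_2,$$
in a smooth bounded planar domain, with positive sources and small $D$. We prove a concentration law for **every** linearly stable steady state, with no ansatz, symmetry or amplitude bound. For the original sensitivity $\chi=2$, its hotspots can be covered by $D^{-2/3-o(1)}$ discs of radius $\sqrt D$. Under an explicit condition on the sources, they reach height at least $D^{-1/3+o(1)}$ and carry a fixed proportion of all crime. The exponent $2/3$ is the one predicted for multi-spot patterns by the formal asymptotics of Kolokolnikov, Ward and Wei. For constant sources we obtain the exact damping threshold
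$$\mu_c=(1+\chi)^2(h_1-h_2/\chi)+(1+\chi)r.$$
If $\mu\ge\mu_c$, the homogeneous state is stable. If $\mu<\mu_c$ and $D$ is small, every stable steady state is concentrated.

## 1. Introduction and main results

The subject of this paper is the system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+ru-\mu u^2+h_1, & x\in\Omega,\\
v_t=D\Delta v-v+uv+h_2, & x\in\Omega,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega .
\end{cases}\tag{1.1}
$$
Here $u$ is the density of criminals, $v$ is the attractiveness of a site, and $uv$ is the local crime rate. With $\chi=2$ and $r=\mu=0$ this is the model of Short *et al.* [18]. It was designed to explain why much of a city's crime occurs in a small part of its area, a regularity known as the law of crime concentration [22]. The logistic term was added by Heihoff [10].

Much of the analysis of (1.1) concerns solvability when $D=1$; see for instance [8, 10, 23]. Li and Xiang [14] and Le [13] recently proved global boundedness for large $\mu$. The paper [14] also obtains convergence to homogeneous states when $h_1$ is integrable in time, and asks whether logistic damping can prevent hotspots.

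Sharply localized hotspots belong to the regime $D\ll1$, in which attractiveness spreads much more slowly than criminals move. The work on patterns has been constructive. Small-amplitude patterns were obtained by bifurcation [3, 19]. Spikes were constructed by Berestycki, Wei and Winter [2] in one dimension, and by Mei and Wei [16], who also studied the stability of a single radial spike. Tse and Ward [21] described the nucleation of new hotspots in one dimension.

The closest work is that of Kolokolnikov, Ward and Wei [12]. For $\chi=2$, $r=\mu=0$ and constant sources, they found by matched asymptotics that a planar pattern of $K$ spots is unstable once $K$ exceeds
$$K_c\approx0.07\,h_1h_2^{-2/3}|\Omega|\,D^{-2/3}\,|\ln\sqrt D|^{1/3}.\tag{1.2}$$

These results leave room for stable states of other kinds, such as fine stripes or irregular patterns of moderate amplitude. It is therefore natural to ask whether the model *forces* crime to concentrate, and how much damping is needed to avoid this. We answer both questions for steady states. Throughout we assume that
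$$
\begin{gathered}
\Omega\subset\mathbb R^2\text{ is a smooth bounded domain},\quad \chi>0,\quad h_1,h_2\in C^1(\overline\Omega)\text{ are positive},\\
\text{and either }\mu>0,\ r\in\mathbb R,\quad\text{or }\mu=0,\ r\le0.
\end{gathered}\tag{1.3}
$$

**Definition 1.1.** A steady state is a positive time-independent solution $(u,v)\in C^2(\overline\Omega)^2$ of (1.1). It is *$\sigma$-stable* if the Neumann problem
$$
\begin{aligned}
\lambda U&=\Delta U-\chi\nabla\cdot\big(U\nabla\ln v+u\nabla(W/v)\big)+(r-v-2\mu u)U-uW,\\
\lambda W&=D\Delta W-(1-u)W+vU
\end{aligned}\tag{1.4}
$$
has no nontrivial solution in $H^2(\Omega)^2$ with $\operatorname{Re}\lambda>\sigma$. It is *stable* if it is $0$-stable.

For a steady state and $\delta\in(0,1)$, define the *low-crime branch* and the *hotspot set* by
$$
\Gamma(x):=\Big\{\Big(s,\frac{h_2(x)}{1-s}\Big):0\le s\le\frac1{1+\chi}\Big\},\qquad
S_\delta:=\big\{x\in\overline\Omega:\operatorname{dist}\big((u(x),v(x)),\Gamma(x)\big)>\delta\big\}.
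$$
Outside $S_\delta$ we have $u\le\frac1{1+\chi}+\delta$ and $v\le(1+\frac1\chi)h_2+\delta$. Set
$$\alpha:=\frac1{1+\max\{\chi,1\}},$$
so that $\alpha=\frac13$ when $\chi=2$. Our first result says that stability forces $S_\delta$ to be small.

**Theorem 1.1.** *Assume (1.3) and let $\delta\in(0,1)$. There exists $\sigma>0$ such that for every $\kappa>0$ and all $D<D_0(\delta,\kappa)$, the hotspot set $S_\delta$ of every $\sigma$-stable steady state can be covered by at most $D^{\alpha-1-\kappa}$ discs of radius $\sqrt D$. In particular,*
$$|S_\delta|\le\pi D^{\alpha-\kappa}.$$

**Remark 1.1** (Notes on Theorem 1.1).

- **(R1)** Equivalently, every steady state with a larger hotspot set has an eigenvalue with real part above $\sigma$, and $\sigma$ does not depend on $D$.
- **(R2)** For $\chi=2$ the bound is $D^{-2/3-\kappa}$. This proves the instability predicted by (1.2), up to a factor $D^{-\kappa}$, for arbitrary steady states. We do not construct stable states that attain the bound, so its optimality rests on the formal analysis in [12].
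- **(R3)** For reaction–diffusion–ODE systems, which correspond to $D=0$, local autocatalysis is known to destabilize regular steady states [5, 15]. That principle fails for $D>0$, because the second component can stabilize a spike. Our task is to bound how many unstable modes it can stabilize at once.

The amount of crime that the low-crime branch cannot account for is measured by
$$
\Theta:=\int_\Omega\min\Big\{h_1,\ h_1+\frac r{1+\chi}-\frac\mu{(1+\chi)^2}-\frac{h_2}\chi\Big\}\,dx.
$$

**Theorem 1.2.** *Assume (1.3) and $\Theta>0$. Let $0<\kappa<\min\{\alpha,\Theta\}$. For all sufficiently small $D$, every stable steady state has the following properties.*

*(i) (Concentration.) The set $\Omega_{\rm hot}:=\{v\ge D^{-\alpha+\kappa}\}$ satisfies*
$$|\Omega_{\rm hot}|\le CD^{\alpha-\kappa},\qquad\int_{\Omega_{\rm hot}}uv\ge\Theta-\kappa .$$

*(ii) (Height.) $D^{-\alpha+\kappa}\le\max v\le CD^{-1}$.*

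*(iii) (Number.) Fix a small $\delta>0$ and $\theta\in(0,\frac12)$ before choosing $D$. Then $S_\delta$ cannot be covered by fewer than $c\,\theta\ln(1/D)$ discs of radius $D^\theta$.*

*The constants $c,C>0$ depend only on the data in (1.3).*

**Corollary 1.3.** *Assume (1.3), let $h_1,h_2$ be constant, and set $\mu_c:=(1+\chi)^2(h_1-h_2/\chi)+(1+\chi)r$.*

*(i) If $\mu\ge\mu_c$, the unique positive constant steady state is stable for every $D>0$ and every $\Omega$.*

*(ii) If $\mu<\mu_c$, then $\Theta>0$, so for small $D$ every stable steady state is concentrated as in Theorem 1.2.*

**Remark 1.2** (Notes on concentration, scope and method).

- **(R4)** In the original model ($\chi=2$, $r=\mu=0$) the total crime equals $\int_\Omega h_1$. Hence at least the proportion $1-\int_\Omega h_2\big/\big(2\int_\Omega h_1\big)-o(1)$ of all crime occurs on an area $D^{1/3-o(1)}$.
- **(R5)** The results concern steady states. They do not assert that a stable one exists when $\Theta>0$, and they do not describe non-stationary attractors. They do not exclude coexisting hotspots when $\mu\ge\mu_c$, nor do they address the finite-time singularities discussed in [14].
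- **(R6)** Each part of $S_\delta$ carries an unstable mode of a scalar self-adjoint operator. Problem (1.4) is a non-self-adjoint perturbation of that operator which is not small. We show that the sum of the moduli of the eigenvalues of the perturbation, suitably normalized, is at most $D^{\alpha-1-\kappa}$. Stability makes the inverse of the associated determinant holomorphic, with zeros at the scalar eigenvalues, and Harnack's inequality then limits their number.
- **(R7)** Several tools are borrowed. These are the variable $uv^{-\chi}$, used for $\chi=2$ in [12]; eigenvalue counting by determinants, as in [7]; Combes–Thomas weights [4]; absolutely summing factorizations [17]; almost analytic test functions [11]; and the planar cut-off argument of [1].

Section 2 contains estimates valid for all steady states. Section 3 reduces (1.4) to a scalar problem, Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.2 and Corollary 1.3.

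We write
$$\varepsilon:=\sqrt D,\qquad\Lambda:=\ln(1/\varepsilon),\qquad\Omega_\rho(x):=\Omega\cap B(x,\rho),$$
and always take $\varepsilon$ small. The constants $c,C>0$ never depend on $\varepsilon$ or on the steady state.

## 2. A priori estimates and localized unstable modes

We use three standard local estimates, obtained by rescaling and reflection at the boundary (see [9]). Let $\ell$ be small, let $x\in\overline\Omega$, and suppose $\ell|\mathbf b|+\ell^2|c_0|\le C$, where $c_0$ may be complex.

- **(E1)** If $\Delta z+\mathbf b\cdot\nabla z+c_0z=f$ and $\partial_\nu z=0$, then
$$\sup_{\Omega_\ell(x)}(|z|+\ell|\nabla z|)\le C\big(\ell^{-1}\|z\|_{L^2(\Omega_{2\ell}(x))}+\ell^2\|f\|_{\infty}\big),$$
with a corresponding scaled $C^{1,1/2}$ bound.
- **(E2)** If in addition $f=0$, the coefficients are real and $z>0$, then $\ell|\nabla z|\le Cz$.
- **(E3)** Suppose $\nabla\cdot(A\nabla z+\mathbf F)+\mathbf b\cdot\nabla z+c_0z=f$ with the conormal boundary condition, where $c\le A\le C$ and $\ell|\nabla A|\le C$ on $\Omega_{2\ell}(x)$. Then
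$$\sup_{\Omega_\ell(x)}|z|\le C\big(\ell^{-1}\|z\|_{L^2(\Omega_{2\ell}(x))}+\ell\|\mathbf F\|_\infty+\ell^2\|f\|_\infty\big).$$

For a steady state put
$$V:=uv^{-\chi},\qquad\zeta:=\nabla\ln V,\qquad\varrho:=1+uv+u|\zeta|^2 .$$
The first equation of (1.1) becomes
$$\nabla\cdot(u\zeta)=\nabla\cdot(v^\chi\nabla V)=q:=uv+\mu u^2-ru-h_1.\tag{2.1}$$
Testing the second equation with $v\varphi^2$ gives, for real $\varphi\in H^1(\Omega)$,
$$\varepsilon^2\int_\Omega|\nabla(v\varphi)|^2-\varepsilon^2\int_\Omega v^2|\nabla\varphi|^2=\int_\Omega\Big(u-1+\frac{h_2}v\Big)v^2\varphi^2.\tag{2.2}$$

### 2.1. Estimates for all steady states

**Lemma 2.1.** *Every steady state satisfies*
$$
\begin{gathered}
c\le v\le C\varepsilon^{-2},\qquad c\varepsilon^2\le u\le C,\qquad \varepsilon|\nabla\ln u|+\varepsilon|\nabla\ln v|+\varepsilon^2|\Delta\ln v|\le C,\\
\int_\Omega v+\int_\Omega uv\le C,\qquad\int_\Omega\varrho\le C\Lambda .
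\end{gathered}
$$

*Proof.* At a minimum point of $v$ we have $v\ge uv+h_2$, so $v\ge\min h_2$. Integrating (2.1) and using (1.3) gives $\int_\Omega uv\le C$. Hence $\int_\Omega v=\int_\Omega(uv+h_2)\le C$.

Let $u_M:=\max\{1,\|u\|_\infty\}$ and $\ell:=\varepsilon/\sqrt{u_M}$. Then $\ell^2|\Delta v|\le Cv$, so (E2) gives $\ell|\nabla\ln v|\le C$. It follows that $\ell^2|\Delta\ln v|\le C$. Since $\int_\Omega v\le C$, it also follows that $v\le C\ell^{-2}$. Thus
$$\Delta u-\chi\nabla\ln v\cdot\nabla u+c_0u=-h_1,\qquad c_0:=r-v-\mu u-\chi\Delta\ln v,\qquad \ell^2|c_0|\le C,\tag{2.3}$$
and (E1) yields $\ell|\nabla u|\le Cu_M$.

Suppose $u_M>1$. Then $u\ge u_M/2$ on $\Omega_{c\ell}(x_0)$, where $x_0$ is a maximum point of $u$. For $K>1$ let $\vartheta$ be the logarithmic cut-off that equals $1$ on $B(x_0,\ell)$ and $0$ outside $B(x_0,K\ell)$. Taking $\varphi=\vartheta/v$ in (2.2), we get
$$c\,u_M\ell^2\le\int_\Omega u\vartheta^2\le\int_\Omega\vartheta^2+\varepsilon^2\int_\Omega|\nabla\vartheta|^2\le\pi K^2\ell^2+\frac{2\pi u_M\ell^2}{\ln K}.$$
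A large fixed $K$ gives $u_M\le C$. So $\ell$ is comparable to $\varepsilon$.

At a minimum point of $u$, (2.3) gives $|c_0|u\ge h_1$, whence $u\ge c\varepsilon^2$. We may now apply (E2) to (2.3), with $c_0+h_1/u$ in place of $c_0$, to obtain $\varepsilon|\nabla\ln u|\le C$.

Finally, $c\varepsilon^{2+2\chi}\le V\le C$. Testing (2.1) with $\ln V$ therefore gives $\int_\Omega u|\zeta|^2=-\int_\Omega q\ln V\le C\Lambda$. ∎

In particular, each of $u$, $v$ and $V$ varies by at most a bounded factor on $\Omega_{2\varepsilon}(x)$.

### 2.2. Hotspots carry unstable modes

For real $\varphi\in H^1(\Omega)$ define
$$
Q(\varphi):=\int_\Omega v^2\Big\{-\varepsilon^2|\nabla\varphi|^2+\Big(\chi u-\frac{h_2}v\Big)\varphi^2\Big\}
=\int_\Omega\Big\{-\varepsilon^2|\nabla(v\varphi)|^2+\big((1+\chi)u-1\big)v^2\varphi^2\Big\}.\tag{2.4}
$$
The two expressions agree by (2.2).

**Lemma 2.2.** *For each $\delta\in(0,1)$ there is $\sigma\in(0,1)$ such that the following holds for small $\varepsilon$. For every steady state and every $x_0\in S_\delta$, there is $\varphi\not\equiv0$, vanishing outside $B(x_0,\Lambda^2\varepsilon)$, with*
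$$Q(\varphi)\ge3\sigma\int_\Omega v^2\varphi^2 .$$

*Proof.* **Step 1: large values of $v$.** Suppose $v(x_1)\ge K_0$ for some $x_1\in\Omega_{\Lambda^2\varepsilon/2}(x_0)$. Take
$$\varphi=\big(e^{-s|x-x_1|/\varepsilon}-e^{-s\Lambda^2/2}\big)_+,\qquad 8(1+\chi)s^2=\chi .$$
By (2.2), the bound $\varepsilon|\nabla\varphi|\le s(\varphi+e^{-s\Lambda^2/2})$ and Young's inequality,
$$
\begin{aligned}
Q(\varphi)&\ge\int_\Omega v^2\varphi^2\Big(\chi-\frac{(1+\chi)h_2}v\Big)-(1+\chi)\varepsilon^2\int_\Omega v^2|\nabla\varphi|^2\\
&\ge\frac\chi2\int_\Omega v^2\varphi^2-C\varepsilon^2-C\varepsilon^{-4}e^{-s\Lambda^2}.
\end{aligned}
$$
Since $\int_\Omega v^2\varphi^2\ge cK_0^2\varepsilon^2$, we can fix $K_0$ so large that $Q(\varphi)\ge\frac\chi4\int_\Omega v^2\varphi^2$.

**Step 2: passage to a limit.** Suppose the lemma fails. Then there are $\varepsilon_j\to0$, steady states, and points $x_j\to x_\infty$ of their hotspot sets, such that $Q(\varphi)\le j^{-1}\int_\Omega v^2\varphi^2$ for all admissible $\varphi$. By Step 1, $v\le K_0$ on $\Omega_{\Lambda^2\varepsilon_j/2}(x_j)$.

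Rescale by $x=x_j+\varepsilon_jy$. By Lemma 2.1 and (E1), a subsequence converges in $C^1_{\rm loc}$ to a bounded pair $(\bar u,\bar v)$, with $\bar v\ge c$, on the plane or a half-plane. In the latter case we reflect evenly and use only even test functions.

By (2.1), $\bar V=\bar u\bar v^{-\chi}$ is a bounded solution of the uniformly elliptic equation $\nabla\cdot(\bar v^\chi\nabla\bar V)=0$ in $\mathbb R^2$. So $\bar V$ is a nonnegative constant. With $h=h_2(x_\infty)$ and $f(t)=\bar Vt^{1+\chi}-t+h$, we obtain
$$\Delta\bar v+f(\bar v)=0,\qquad\int f'(\bar v)a^2\le\int|\nabla a|^2\tag{2.5}$$
for compactly supported Lipschitz $a$. The inequality comes from the second expression in (2.4).

**Step 3: the limit is constant.** Let $v_-=\inf\bar v$. Evaluating the equation at a minimum point of $\bar v+t|y|^2$ and letting $t\downarrow0$ gives $f(v_-)\le0$. Similarly $f(\sup\bar v)\ge0$. If $\bar V=0$, these inequalities give $\bar v\equiv h$.

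If $\bar V>0$, take $a=(\bar v-v_-)\vartheta$ in (2.5) to get
$$\int\vartheta^2(\bar v-v_-)\big[f'(\bar v)(\bar v-v_-)-f(\bar v)\big]\le\int(\bar v-v_-)^2|\nabla\vartheta|^2.$$
By strict convexity of $f$, the bracket exceeds $-f(v_-)\ge0$ wherever $\bar v>v_-$. Logarithmic cut-offs $\vartheta\uparrow1$ send the right side to zero. Hence $\bar v\equiv v_-$.

In both cases $(\bar u,\bar v)$ is constant and $(1-\bar u)\bar v=h$. Moreover (2.5) forces $f'(\bar v)=(1+\chi)\bar u-1\le0$. So $(\bar u,\bar v)\in\Gamma(x_\infty)$, which contradicts $x_j\in S_\delta$. ∎

## 3. Reduction of the eigenvalue problem

Fix $\delta$, the number $\sigma$ from Lemma 2.2, and $\beta\in(0,\frac12)$. Put
$$R:=\varepsilon^{-\beta},\qquad H:=\varepsilon^{-2\alpha},\qquad E:=\varepsilon^{-2}/H,\qquad\mathcal D:=\{\lambda:\operatorname{Re}\lambda>\sigma,\ |\lambda|<3R\}.$$
If $\chi\ge1$, then $H^\chi=E$. If $\chi<1$, then $H=E=\varepsilon^{-1}$. In both cases $H^\chi\le E$.

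We write $X\lesssim Y$ if $X\le R^kY$ for all small $\varepsilon$, where $k$ is an **absolute** constant. The required smallness of $\varepsilon$ may depend on $\delta$, $\beta$ and the data. Constants and fixed powers of $\Lambda$ are thus absorbed in $\lesssim$.

### 3.1. Elimination of the criminal density

In (1.4) write $W=v\varphi$ and $U=u(\psi+\chi\varphi)$. The variation of the flux $u\zeta$ is $U\zeta+u\nabla\psi$. Using the stationary equations, we find that (1.4) is equivalent to the Neumann problem
$$\lambda\varphi=\varepsilon^2v^{-2}\nabla\cdot(v^2\nabla\varphi)+\Big(\chi u-\frac{h_2}v\Big)\varphi+u\psi,\tag{3.1}$$
$$(\lambda u+m)\psi-\nabla\cdot(u\nabla\psi)-u\zeta\cdot\nabla\psi=\chi\nabla\cdot(u\varphi\zeta)-k_\lambda\varphi.\tag{3.2}$$
Here
$$m:=\mu u^2+h_1,\qquad k_\lambda:=\chi(q+m+\lambda u)+uv,\qquad|k_\lambda|\le C(1+uv+|\lambda|u).$$

After multiplication by $V$, the left side of (3.2) becomes $(\lambda u+m)V\psi-\nabla\cdot(uV\nabla\psi)$. This is coercive for $\operatorname{Re}\lambda>0$. Hence (3.2) defines a holomorphic family of bounded operators
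$$P(\lambda):L^2\to H^1,\qquad\psi=P(\lambda)\varphi .$$

**Lemma 3.1.** *For $\lambda\in\mathcal D$, $\varphi\in L^\infty$ and $\psi=P(\lambda)\varphi$,*
$$\|\psi\|_\infty\le C\Big(\Lambda^2+\frac{|\lambda|}{\operatorname{Re}\lambda}\Big)\|\varphi\|_\infty,\tag{3.3}$$
$$\int_\Omega u|\nabla\psi|^2\le C(1+|\lambda|)\int_\Omega\varrho\,(|\varphi|^2+|\psi|^2).\tag{3.4}$$

*Proof.* By (E3), $\psi$ is bounded. Let $p\ge2$, $s=1/\Lambda$ and $\omega=V^s$. Then $c\le\omega\le C$ by Lemma 2.1. Multiply (3.2) by $\omega|\psi|^{p-2}\bar\psi$, integrate, and take real parts.

By (2.1), the terms on the left that contain $\zeta$ add up to
$$-\frac{1-s}p\int_\Omega u\omega\,\zeta\cdot\nabla|\psi|^p=\frac{1-s}p\int_\Omega\omega\,(q+su|\zeta|^2)\,|\psi|^p .$$
Since $\frac1{2p}\le\frac{1-s}p\le\frac12$ and $h_1\ge c$, we have
$$m+\frac{1-s}p(q+su|\zeta|^2)\ge\frac{c\varrho}{p\Lambda}-\frac{r_+u}p .$$
On the right we integrate the divergence term by parts and use Young's inequality. This gives
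$$
\begin{aligned}
&\frac12\int_\Omega u\omega|\psi|^{p-2}|\nabla\psi|^2+\int_\Omega\Big[\Big(\operatorname{Re}\lambda-\frac{r_+}p\Big)u\omega+\frac{c\varrho}{p\Lambda}\Big]|\psi|^p\\
&\qquad\le C\int_\Omega\Big[p^2\varrho|\varphi|^2|\psi|^{p-2}+(\varrho+|\lambda|u)|\varphi||\psi|^{p-1}\Big].
\end{aligned}\tag{3.5}
$$
Taking $p=2$ gives (3.4).

Now take $p=\Lambda$, so that $r_+/p\le\sigma/2$, and assume $\|\varphi\|_\infty\le1$. Put $t=C_2(\Lambda^2+|\lambda|/\operatorname{Re}\lambda)$ with $C_2$ large. On $\{|\psi|\ge t\}$, the integrand on the right of (3.5) is at most half of the second integrand on the left. The set $\{|\psi|<t\}$ contributes at most $C\Lambda(\Lambda^2+|\lambda|)t^p$ to the right side. Therefore $\int_\Omega|\psi|^p\le\varepsilon^{-1}t^p$, that is, $\|\psi\|_{L^p}\le et$.

Divide (3.2) by $u(x)$ and apply (E3) with $\ell=\varepsilon$, which Lemma 2.1 permits. We get
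$$|\psi(x)|\le C(\varepsilon^{-2/p}\|\psi\|_{L^p}+1)\le Ct .\qquad∎$$

### 3.2. A self-adjoint reference operator

We discard the points where $v$ is very large, together with the points of appreciable density that lie close to a much higher peak:
$$\mathcal B:=\{v>H\}\cup\Big\{x:\ 2\chi u(x)>\sigma\ \text{ and }\ \sup_{\Omega_{R\varepsilon}(x)}v>Rv(x)\Big\}.$$

**Lemma 3.2.** *The set $\mathcal B$ can be covered by $\lesssim E$ discs of radius $\varepsilon$.*

*Proof.* It suffices to show that a $4R\varepsilon$-separated set $\{x_i\}\subset\mathcal B$ has $\lesssim E$ points.

If $v(x_i)>H$, then $\int_{\Omega_\varepsilon(x_i)}v\ge cH\varepsilon^2$. There are at most $CE$ such points.

Otherwise $V(x_i)\ge cH^{-\chi}\ge c/E$. Moreover, some $y_i\in\Omega_{R\varepsilon}(x_i)$ satisfies
$$V(y_i)\le Cv(y_i)^{-\chi}\le CR^{-\chi}V(x_i).$$
Thus the values of $\sqrt V$ on $\Omega_\varepsilon(x_i)$ exceed those on $\Omega_\varepsilon(y_i)$ by at least $c/\sqrt E$. Poincaré's inequality on $\Omega_{2R\varepsilon}(x_i)$ gives
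$$\frac c{R^2E}\le\int_{\Omega_{2R\varepsilon}(x_i)}|\nabla\sqrt V|^2\le C\int_{\Omega_{2R\varepsilon}(x_i)}u|\zeta|^2.$$
By Lemma 2.1 there are at most $C\Lambda R^2E$ such points. ∎

Define, with Neumann boundary conditions,
$$
\begin{gathered}
L:=\varepsilon^2v^{-2}\nabla\cdot(v^2\nabla\,\cdot\,)+b,\qquad b:=\chi u\mathbf 1_{\Omega\setminus\mathcal B}-\frac{h_2}v,\\
K(\lambda):=uP(\lambda)+\chi u\mathbf 1_{\mathcal B}.
\end{gathered}
$$
The operator $L$ is self-adjoint in $L^2(v^2dx)$ and has compact resolvent $\mathcal R_\lambda:=(\lambda-L)^{-1}$. The system (3.1)–(3.2) now reads
$$(\lambda-L-K(\lambda))\varphi=0.\tag{3.6}$$
Fix $C_1\ge1$, independent of $\varepsilon$, with $\chi u\le C_1-1$. Set $y(\lambda):=\operatorname{dist}(\lambda,(-\infty,C_1])$ and $l:=1+6/\beta$.

**Lemma 3.3.** *For $\lambda\in\mathcal D$ with $y(\lambda)>0$,*
$$\|\mathcal R_\lambda\|_{L^\infty\to L^\infty}\lesssim1+y(\lambda)^{-l}.$$
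*Moreover, $\|\mathcal R_R\|_{L^\infty\to L^\infty}\le2/R$.*

*Proof.* Let $(\lambda-L)\varphi=f$ with $|f|\le1$. Testing with $v^2(|\varphi|-t)_+\bar\varphi/|\varphi|$ gives, for $t>0$,
$$\int_\Omega v^2\big[(\operatorname{Re}\lambda-b)|\varphi|-1\big](|\varphi|-t)_+\le0.\tag{3.7}$$
If $\operatorname{Re}\lambda\ge C_1$, it follows that $|\varphi|\le(\operatorname{Re}\lambda-C_1+1)^{-1}$. This settles that case, including $\lambda=R$.

Assume now that $\operatorname{Re}\lambda<C_1$, so that $y:=y(\lambda)=|\operatorname{Im}\lambda|$. By (E1) with $\ell=\varepsilon/\sqrt R$,
$$|\varphi(x)|\le C\big(\sqrt R\,\varepsilon^{-1}\|\varphi\|_{L^2(\Omega_{2\varepsilon}(x))}+1\big).\tag{3.8}$$

*Case $y<R^{-1/2}$.* Self-adjointness gives $\|v\varphi\|_{L^2}\le\|v\|_{L^2}/y\le C/(\varepsilon y)$. Then (3.8) yields $|\varphi|\le\varepsilon^{-3}/y\le y^{-l}$.

*Case $y\ge R^{-1/2}$.* Let $\mathcal G=\{x\notin\mathcal B:2\chi u(x)>\sigma\}$. Outside $\mathcal G$ we have $\operatorname{Re}\lambda-b\ge\sigma/2$. So (3.7) gives
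$$\|\varphi\|_\infty\le\max\Big\{2/\sigma,\ \sup_{\mathcal G}|\varphi|\Big\}.$$
Fix $x_0\in\mathcal G$. Put $\gamma=R^{-3/4}$, $\eta=e^{-\gamma|x-x_0|/\varepsilon}$ and $\Phi=\eta\varphi$, and let $\|\cdot\|$ be the norm of $L^2(v^2dx)$. Multiplying the equation by $v^2\eta^2\bar\varphi$, we obtain
$$(\lambda-\gamma^2)\|\Phi\|^2+\varepsilon^2\|\nabla\Phi\|^2-\int_\Omega v^2b|\Phi|^2+2i\varepsilon^2\operatorname{Im}\int_\Omega v^2\bar\Phi\,\nabla\Phi\cdot\nabla\ln\eta=\int_\Omega v^2\eta f\bar\Phi .$$
The real part gives $\varepsilon\|\nabla\Phi\|\le C(\|\Phi\|+\|\eta f\|)$. The imaginary part gives $y\|\Phi\|\le2\gamma\varepsilon\|\nabla\Phi\|+\|\eta f\|$. Since $\gamma/y\le R^{-1/4}$, we conclude that $\|\Phi\|\le4R^{1/2}\|\eta f\|$.

Because $x_0\in\mathcal G$, we have $v\le Rv(x_0)$ on $\Omega_{R\varepsilon}(x_0)$. Hence
$$\|\eta f\|^2\le CR^2\gamma^{-2}\varepsilon^2v(x_0)^2+C\varepsilon^{-4}e^{-2R^{1/4}}\lesssim\varepsilon^2v(x_0)^2.$$
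Thus $\|\varphi\|_{L^2(\Omega_{2\varepsilon}(x_0))}\lesssim\varepsilon$, and (3.8) gives $|\varphi(x_0)|\lesssim1$. ∎

Put $T(\lambda):=\mathcal R_\lambda K(\lambda)$. Lemmas 3.1 and 3.3 imply
$$\|T(R)\|_{L^\infty\to L^\infty}\le C\Lambda^2/R\le\tfrac12.\tag{3.9}$$

## 4. The size of the hotspot set

In this section the steady state is $\sigma$-stable. We write $\mathfrak S_p$ for the Schatten classes and use Hölder's inequality for them.

We also use the following facts from [20]. If $Z\in\mathfrak S_1$ has eigenvalues $z_j$, then $\det(I-Z)=\prod_j(1-z_j)$ and $\sum_j|z_j|\le\|Z\|_{\mathfrak S_1}$. The determinant is multiplicative, and it is holomorphic along holomorphic $\mathfrak S_1$-valued families.

### 4.1. The perturbation determinant

The operator $A(\lambda):=\lambda-L-K(\lambda)$, from the Neumann subspace of $H^2$ to $L^2$, is Fredholm of index zero. By (3.6) and $\sigma$-stability, it is invertible for $\operatorname{Re}\lambda>\sigma$. On $L^2$ define
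$$M(\lambda):=I+A(\lambda)^{-1}K(\lambda).$$
This operator extends $A(\lambda)^{-1}(\lambda-L)$. It equals $(I-T(\lambda))^{-1}$ off the spectrum of $L$.

**Lemma 4.1.** *The function $G(\lambda):=\det\big(M(R)^{-1}M(\lambda)\big)$ is holomorphic for $\operatorname{Re}\lambda>\sigma$, and $G(R)=1$. Its zeros are the eigenvalues of $L$ in that half-plane. The order of each zero is at least the multiplicity of the eigenvalue.*

*Proof.* We have
$$M(\lambda)-M(R)=A(\lambda)^{-1}\Big[K(\lambda)-K(R)+\big(R-\lambda+K(\lambda)-K(R)\big)A(R)^{-1}K(R)\Big].$$
Since $K(\lambda)-K(R)=u(P(\lambda)-P(R))$, the bracket is holomorphic with values in the bounded operators $L^2\to H^1$. In two dimensions, the embeddings of $H^1$ and $H^2$ into $L^2$ belong to $\mathfrak S_3$ and $\mathfrak S_{3/2}$ respectively. So $M(\lambda)-M(R)$ is holomorphic in $\mathfrak S_1$, and $G$ is holomorphic.

Off the spectrum of $L$, the operator $M(\lambda)$ is invertible, so $G(\lambda)\ne0$. At an eigenvalue $\lambda_1$ of multiplicity $d$, the kernel of $M(\lambda_1)$ contains that of $\lambda_1-L$. Hence $d$ singular values of $M(R)^{-1}M(\lambda)$ are $O(|\lambda-\lambda_1|)$, and $G(\lambda)=O(|\lambda-\lambda_1|^d)$. ∎

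The next estimate is the main step.

**Lemma 4.2.** *For $\lambda\in\mathcal D$ with $y(\lambda)>0$,*
$$-\ln|G(\lambda)|\lesssim E\,\big(1+y(\lambda)^{-l}\big).$$

*Proof.* We have $1/G(\lambda)=\det(I-Z)$ with $Z:=(T(\lambda)-T(R))M(R)$. Hence $-\ln|G(\lambda)|\le\sum_j|z_j|$. Since $Z$ maps $L^2$ into $L^\infty$, its nonzero eigenvalues $z_j$ may be computed in $L^\infty$. There $\|M(R)\|\le2$ by (3.9).

**Step 1: factorization of the resolvent.** Let $\mathcal H:=L^2(\Omega,\varepsilon^{-2}dx)$, and let $J:=I-\varepsilon^2\Delta$ with Neumann conditions. Let $(\lambda_j,e_j)$ be the eigenpairs of the Neumann Laplacian, normalized in $L^2(dx)$. The Neumann heat kernel bound [6] gives
$$\sum_{\lambda_j\le t}e_j(x)^2\le C(1+t).\tag{4.1}$$
Together with Lemma 3.2, this implies
$$\|J^{-3/4}\|_{\mathcal H\to L^\infty}\le C,\qquad\|J^{-1/4}\|_{\mathfrak S_6}\le C\varepsilon^{-1/3},\qquad\|J^{-1}\mathbf 1_{\mathcal B}\|_{\mathfrak S_2}^2\le C\varepsilon^{-2}|\mathcal B|\lesssim E .$$

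By Lemma 2.1, both $L$ and its adjoint in $\mathcal H$ have the form $\varepsilon^2\Delta+\varepsilon\mathbf b\cdot\nabla+c_0$, with Neumann conditions and $|\mathbf b|+|c_0|\le C$. Since $\|\varepsilon\nabla(R-\varepsilon^2\Delta)^{-1}\|\le R^{-1/2}$, a Neumann series shows that $J\mathcal R_R$ and $\mathcal R_RJ$ have norm at most $2$ on $\mathcal H$.

Put
$$Y:=J^{3/4}\mathcal R_R,\qquad X_\lambda:=\big(I+(R-\lambda)\mathcal R_\lambda\big)J^{-3/4}.$$
The resolvent identity gives $\mathcal R_\lambda=X_\lambda Y$. By the above and Lemma 3.3,
$$
\begin{gathered}
\|X_\lambda\|_{\mathcal H\to L^\infty}\lesssim1+y(\lambda)^{-l},\qquad\|X_R\|_{\mathcal H\to L^\infty}\le C,\\
\|Y\|\le C,\qquad\|Y\|_{\mathfrak S_6}\le C\varepsilon^{-1/3},\qquad\|\mathcal R_R\mathbf 1_{\mathcal B}\|_{\mathfrak S_2}\lesssim E^{1/2}.
\end{gathered}\tag{4.2}
$$

**Step 2: splitting of the coupling.** Write $u=wa$, where
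$$a:=\sqrt u\,\max\{v^{-\chi/2},E^{-1/2}\},\qquad w^2=u\min\{v^\chi,E\}.$$
On $\{v^\chi<E\}$ we have $a=\sqrt V$, so $|\nabla a|^2\le Cu|\zeta|^2$. The complement lies in $\{v\ge H\}$ and so has measure at most $C/H=C\varepsilon^2E$. There $|\nabla a|^2\le C/(\varepsilon^2E)$. Consequently
$$a^2\le Cu,\qquad\int_\Omega|\nabla a|^2\le C\Lambda.\tag{4.3}$$
Moreover,
$$\varepsilon^{-2}\int_\Omega w^2\le CE^2.\tag{4.4}$$
For $\chi\ge1$, this follows from $\min\{v^\chi,E\}\le vE/H$ and $\varepsilon^{-2}=EH$. For $\chi<1$, it follows from $\int_\Omega v^\chi\le C$ and $\varepsilon^{-2}=E^2$.

We claim that
$$\|Yw\|_{\mathfrak S_2(H^1,\mathcal H)}\lesssim E.\tag{4.5}$$
Use the orthonormal basis $e_j/\sqrt{1+\lambda_j}$ of $H^1$, and split it at $\lambda_j=t:=\varepsilon^{-14}$. By (4.1) and (4.4), the low part has squared Hilbert–Schmidt norm at most
$$C\varepsilon^{-2}\ln t\int_\Omega w^2\le C\Lambda E^2.$$
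On the high part, the embedding $H^1\to\mathcal H$ has $\mathfrak S_3$ norm at most $C\varepsilon^{-1}t^{-1/6}$. Since $\|w\|_\infty\le C/\varepsilon$, Hölder's inequality bounds the Hilbert–Schmidt norm of this part by $C\varepsilon^{-1/3}\varepsilon^{-2}t^{-1/6}=C$. This proves (4.5).

**Step 3: two Hilbert–Schmidt bounds.** Let $X:\mathcal H\to L^\infty$ be bounded, and let $(f_i)$ be an orthonormal basis of $\mathcal H$. Applying $X$ to finite linear combinations of the $f_i$ shows that
$$\sum_i|Xf_i(x)|^2\le\|X\|^2\quad\text{for a.e. }x.\tag{4.6}$$
Hence
$$\|\chi u\mathbf 1_{\mathcal B}X\|_{\mathfrak S_2(\mathcal H)}\le C(\varepsilon^{-2}|\mathcal B|)^{1/2}\|X\|\lesssim E^{1/2}\|X\|.\tag{4.7}$$

Next let $\lambda'\in\mathcal D$ and $\psi=P(\lambda')\varphi$. By (3.4) and (4.3),
$$\|a\psi\|_{H^1}^2\le CR\int_\Omega(\varrho+|\nabla a|^2)(|\varphi|^2+|\psi|^2).$$
Take $\varphi=Xf_i$ and sum over $i$. Apply (4.6) to both $X$ and $P(\lambda')X$; the latter has norm $\lesssim\|X\|$ by (3.3). Since $\int_\Omega(\varrho+|\nabla a|^2)\le C\Lambda$, we obtain
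$$\|aP(\lambda')X\|_{\mathfrak S_2(\mathcal H,H^1)}\lesssim\|X\|.\tag{4.8}$$

**Step 4: conclusion.** The resolvent identity gives $Z=\sum_{i=1}^3X_iB_i$, where
$$
\begin{aligned}
X_1&=X_\lambda,&B_1&=(Yw)\,aP(\lambda)M(R),\\
X_2&=-X_R,&B_2&=(Yw)\,aP(R)M(R),\\
X_3&=(R-\lambda)X_\lambda,&B_3&=Y(\mathcal R_R\mathbf 1_{\mathcal B})\,\chi u\mathbf 1_{\mathcal B}M(R).
\end{aligned}
$$
Here $X_i:\mathcal H\to L^\infty$ and $B_i:L^\infty\to\mathcal H$. The nonzero eigenvalues of $Z$, with algebraic multiplicities, are those of the operator matrix $(B_iX_j)_{i,j}$ on $\mathcal H^3$.

Each entry is a product of two Hilbert–Schmidt operators. Estimates (4.2), (4.5), (4.7) and (4.8) give
$$\|B_iX_j\|_{\mathfrak S_1}\lesssim E\|X_j\|\lesssim E\,\big(1+y(\lambda)^{-l}\big).$$
The same bound therefore holds for $\sum_j|z_j|$. ∎

### 4.2. Counting the unstable modes

**Lemma 4.3.** *The operator $L$ has $\lesssim E$ eigenvalues in $[3\sigma,\infty)$, counted with multiplicity.*

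*Proof.* Put $g=\ln|G|$. By Lemmas 4.1 and 4.2, $g$ is harmonic in $\mathcal D':=\mathcal D\setminus(-\infty,C_1]$, $g(R)=0$, and
$$g\ge-\mathcal E(1+y^{-l})\quad\text{in }\mathcal D',\qquad\text{for some }\mathcal E\lesssim E .$$
Suppose $B(z,2\rho)\subset\mathcal D'$ and $y\ge y_0$ on this disc. Harnack's inequality, applied to $g+\mathcal E(1+y_0^{-l})\ge0$, gives
$$g(z')\le3g(z)+2\mathcal E(1+y_0^{-l})\qquad\text{for }|z'-z|\le\rho.\tag{4.9}$$

We apply (4.9) along three successive chains of discs.

1. Starting from $R$, take steps $x\mapsto\frac34x$ along the real axis, with $\rho=x/4$ and $y_0=1$, until $x\le4C_1+4$. This needs at most $4\ln R$ steps, and $3^{4\ln R}\le R^5$.
2. From there, a number of steps independent of $\varepsilon$ reaches any point $x+it$ with $2\sigma\le x\le C_1+1$ and $\sigma\le|t|\le1$.
3. For $|t|\le\sigma$, take steps $t\mapsto\frac23t$, with $\rho=y_0=|t|/3$.

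Combining the resulting upper bound with the lower bound, we find $l'$, independent of $\varepsilon$, such that
$$|g(x+it)|\le CR^5\mathcal E\,|t|^{-l'}\qquad\text{for }2\sigma\le x\le C_1+1,\quad0<|t|\le1.\tag{4.10}$$

Choose nonnegative functions $\theta_1\in C_c^\infty(2\sigma,C_1+1)$ and $\theta_2\in C_c^\infty(-1,1)$, with $\theta_1=1$ on $[3\sigma,C_1]$ and $\theta_2=1$ near $0$. For an integer $N\ge l'/2$ set
$$\Psi(x+it):=\theta_2(t)\sum_{j=0}^N\frac{(-1)^j}{(2j)!}\,\theta_1^{(2j)}(x)\,t^{2j}.$$
Then $\Psi=\theta_1$ on the real axis, and $|\Delta\Psi|\le C|t|^{2N}$. In the sense of distributions, $\Delta g$ is $2\pi$ times the counting measure of the zeros of $G$, all of which are real. By (4.10),
$$2\pi\sum_{G(z)=0}\theta_1(z)=\int g\,\Delta\Psi\le CR^5\mathcal E\lesssim E .$$
The spectrum of $L$ lies below $C_1$, so Lemma 4.1 completes the proof. ∎

**Proof of Theorem 1.1.** Let $\{x_i\}$ be a maximal $3\Lambda^2\varepsilon$-separated subset of $S_\delta$. The discs $B(x_i,\Lambda^2\varepsilon)$ are disjoint, and by Lemma 3.2 only $\lesssim E$ of them meet $\mathcal B$.

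Each remaining disc supports a function $\varphi_i$ given by Lemma 2.2. On the span of these functions, the quadratic form of $L$ equals $Q$ and is at least $3\sigma\int_\Omega v^2\varphi^2$. By the min–max principle and Lemma 4.3, there are $\lesssim E$ remaining discs.

Thus $S_\delta$ is covered by $\lesssim E$ discs of radius $3\Lambda^2\varepsilon$. It is therefore covered by at most $R^kE=D^{\alpha-1-k\beta/2}$ discs of radius $\varepsilon$. Since $k$ is absolute, we may choose $\beta$ with $k\beta/2\le\kappa$. ∎

## 5. Concentration of crime and the damping threshold

For $0\le s<1$ put
$$F(x,s):=h_1(x)+rs-\mu s^2-\frac{h_2(x)s}{1-s}.$$
This function is concave in $s$. Its minimum over $[0,\frac1{1+\chi}]$ is therefore attained at an endpoint, and it equals the integrand in the definition of $\Theta$.

**Proof of Theorem 1.2.** Outside $S_\delta$ we have
$$h_1+ru-\mu u^2-uv\ge\min_{0\le s\le1/(1+\chi)}F(x,s)-C\delta,$$
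with $C$ independent of $\delta$. Since $\int_\Omega q=0$ and $u\le C$,
$$\int_{S_\delta}uv=\int_{\Omega\setminus S_\delta}(h_1+ru-\mu u^2-uv)+\int_{S_\delta}(h_1+ru-\mu u^2)\ge\Theta-C\delta-C|S_\delta|.\tag{5.1}$$

(i) Fix $\delta$ with $C\delta\le\kappa/2$. Theorem 1.1 gives $|S_\delta|\le\pi D^{\alpha-\kappa/2}$ for small $D$. Hence
$$\int_{S_\delta\setminus\Omega_{\rm hot}}uv\le CD^{-\alpha+\kappa}|S_\delta|\le CD^{\kappa/2}.$$
With (5.1), this gives $\int_{\Omega_{\rm hot}}uv\ge\Theta-\kappa$ for small $D$. The area bound follows from $\int_\Omega v\le C$.

(ii) By (i), $\Omega_{\rm hot}$ is nonempty. The upper bound is part of Lemma 2.1.

(iii) For small $\delta$ and then small $D$, (5.1) and Theorem 1.1 give $\int_{S_\delta}uv\ge\Theta/2$. Suppose that $S_\delta$ is covered by $N\le\ln(1/\rho)$ discs of radius $\rho=D^\theta$.

For each disc take the logarithmic cut-off that equals $1$ on it and vanishes outside the concentric disc of radius $\sqrt\rho$. Let $\vartheta$ be the maximum of these cut-offs. Then
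$$\int_\Omega|\nabla\vartheta|^2\le\frac{4\pi N}{\ln(1/\rho)},\qquad\int_\Omega\vartheta\le\pi N\rho .$$
Moreover, $\nabla\vartheta=0$ almost everywhere on $S_\delta$, while $v\le C$ outside $S_\delta$.

Testing (2.1) with $V$ gives $\int_\Omega v^\chi|\nabla V|^2=-\int_\Omega qV\le C$. Testing it with $\vartheta$ and using $q\ge uv-C$, we find
$$\frac\Theta2\le\int_\Omega uv\vartheta\le-\int_\Omega v^\chi\nabla V\cdot\nabla\vartheta+CN\rho\le C\Big(\frac N{\ln(1/\rho)}\Big)^{1/2}+C\rho\ln\frac1\rho .$$
For small $D$, this forces $N\ge c\ln(1/\rho)=c\,\theta\ln(1/D)$. ∎

**Proof of Corollary 1.3.** Now $F=F(s)$ is concave, $F(0)>0$, and $F(s)\to-\infty$ as $s\uparrow1$. So $F$ has a unique zero $u_*\in(0,1)$, and the constant steady state is $(u_*,v_*)$ with $v_*=h_2/(1-u_*)$. Also
$$F\Big(\frac1{1+\chi}\Big)=\frac{\mu_c-\mu}{(1+\chi)^2}.$$
If $\mu<\mu_c$, this gives $\Theta>0$ and proves (ii).

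If $\mu\ge\mu_c$, then $(1+\chi)u_*\le1$. Put $p_*:=v_*+2\mu u_*-r=\mu u_*+h_1/u_*>0$. On a Neumann eigenfunction of $-\Delta$ with eigenvalue $\xi\ge0$, problem (1.4) reduces to the matrix
$$\begin{pmatrix}-\xi-p_*&\chi\xi u_*/v_*-u_*\\ v_*&-D\xi-(1-u_*)\end{pmatrix}.$$
Its trace is negative, and its determinant is
$$D\xi^2+\big(Dp_*+1-(1+\chi)u_*\big)\xi+p_*(1-u_*)+u_*v_*>0 .$$
All eigenvalues therefore have negative real part, which proves (i). ∎
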